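\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\grow}{\mathsf{grow}}
\newcommand{\fcns}{\mathrm{fcns}}

\begin{document}

\title[A Short Proof of the Entropy Bound for Tree Compressors]
{A Short Proof of the Entropy Bound for Grammar-Based Tree Compressors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hucke, Lohrey and Seelbach Benkner showed that the binary code of a small tree
straight-line program is no longer than the $k^{th}$-order empirical entropy of the
derived tree, up to terms of lower order. A short and elementary proof of this theorem
is given. The grammar cuts the tree into pieces, and one random experiment bounds the
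number of ways to reorder these pieces. The resulting bound has explicit constants and
holds for every grammar in normal form.

\smallskip
\noindent \textbf{Keywords.} Tree straight-line programs, empirical entropy, binary
trees, method of types
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\bf Grammar-based string compression.}
A grammar-based compressor replaces its input by a context-free grammar that derives
this input and nothing else. To compare such a compressor with an entropy measure, the
grammar has to be written down in bits. Kieffer and Yang \cite{KiYa00} designed a binary
code for this purpose and proved that it is universal for finite-state sources if the
grammars are small enough. Ochoa and Navarro \cite{OcNa19} bounded the length of this
code by the $k^{th}$-order empirical entropy of the input plus lower order terms.
Ga\'nczorz \cite{Gan18} obtains such bounds from an inequality for arbitrary
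factorizations of a string. It builds on work of Kosaraju and Manzini \cite{KoMa99} and
on Ziv's inequality \cite[Section~13.5]{CoTh06}.

\medskip

\paragraph{\bf Grammar-based tree compression.}
For trees, the corresponding grammars are the tree straight-line programs (TSLPs)
\cite{BuLoMa08}. Their nonterminals stand for trees or for trees with one hole. Every
binary tree with $n$ leaves over an alphabet of size $\sigma$ has a TSLP of size
$\cO(n/\log_{\hat\sigma} n)$, where $\hat\sigma = \max\{2,\sigma\}$
\cite{GanardiHJLN17}. The code of Kieffer and Yang was adapted to unlabeled binary trees
in \cite{ZhangYK14} (using directed acyclic graphs) and in \cite{HuckeL17} (using TSLPs).

\medskip

\paragraph{\bf Entropy bounds for grammar-based tree compressors.}
Hucke, Lohrey and Seelbach Benkner \cite{HLS} introduced a $k^{th}$-order empirical
entropy $H_k(t)$ for node-labeled binary trees and a binary code $B$ for TSLPs. Their
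main theorem \cite[Theorem~3]{HLS} says that
\begin{equation} \label{eq-main}
|B(\G_t)| \le H_k(t)
+ \cO\bigg(\frac{k n \log\hat\sigma}{\log_{\hat\sigma} n}\bigg)
+ \cO\bigg(\frac{n \log\log_{\hat\sigma} n}{\log_{\hat\sigma} n}\bigg) + \sigma
\end{equation}
for all $k \ge 0$ and all trees $t$ with $n$ leaves, provided that the compressor
$t \mapsto \G_t$ outputs normal form TSLPs of size $\cO(n/\log_{\hat\sigma} n)$.

The proof in \cite{HLS} decomposes $t$ into subtrees, contexts and single inner nodes,
and applies Shannon's inequality to a weight function on these objects. Most of the work
goes into this function. The natural probabilities of contexts do not sum to at most
one, so they are bounded size by size with the help of two auxiliary tree processes
\cite[Lemma~3]{HLS}. The weights are then maximized over initial histories, shown to be
submultiplicative, and damped by a factor depending on the size. Finally, the damping is
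paid for with Jensen's inequality \cite[Lemmas~4 and~7]{HLS}.

Here we prove \eqref{eq-main} without any of these steps. Apart from a linear number of
bits, the code of a TSLP of size $m$ consists of the rank of a certain word among its
rearrangements. We count these rearrangements in two steps.
\begin{itemize}
\item The letters of the word name the pieces that arise when $t$ is cut along $m$ of
its edges (Lemma~\ref{lemma-cut}).
\item Grow a random tree according to the statistics of $t$, but cut off each edge with
a small probability $p$. Subtrees, contexts and single inner nodes of all sizes are now
outcomes of one experiment. If we repeat it $m+1$ times, all rearrangements of the
pieces have the same probability $Q$, so there are at most $1/Q$ of them. A lower bound
for $Q$ can be read off from $t$ (Lemma~\ref{lemma-count}).
\end{itemize}
The choice $p \approx 1/\log_{\hat\sigma} n$ gives \eqref{eq-main}. From \cite{HLS} we
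take only definitions, and we use no inequality from information theory. The argument
also covers $k=0$ for all alphabet sizes. (The calculation in \cite[Lemma~7]{HLS}
absorbs a term $2(k+1)|\G_t|\log_2\sigma$ into $\cO(k|\G_t|\log\hat\sigma)$, which
requires $k \ge 1$.)

Several ingredients are known. Lemma~\ref{lemma-cut} is a version of the pruned
derivation tree of \cite{KiYa00,HuckeL17,HLS}, and our experiment without the cuts is a
tree process of \cite{HLS}. Counting equally likely rearrangements is the usual bound
for a type class \cite[Theorem~11.1.3]{CoTh06}. Paying once per piece for its initial
history goes back to Ziv's inequality, and the cuts are a tree analogue of the geometric
distribution of phrase lengths in the analysis of LZ78 \cite[Section~13.5]{CoTh06}.
The closest relative of Lemma~\ref{lemma-count} is an estimate of Ga\'nczorz
\cite{Gan20} for other tree entropies and a specific partition into small clusters. He
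applies Shannon's inequality to cluster descriptions, which record the initial history,
the size of the cluster, and a flag for each node at which the tree is cut. Munro et
al.\ \cite{MNSW21} prove a related bound for coverings of unlabeled trees by micro
trees. Our contribution is the observation that a coin toss on each edge makes all
bookkeeping of sizes and kinds of pieces unnecessary, even for the arbitrarily large
pieces that a TSLP produces.

\section{Preliminaries} \label{sec-prelim}

All logarithms without a base are binary. For a tuple or word $\overline{s}$, a
\emph{rearrangement} of $\overline{s}$ is a tuple obtained by permuting its entries. We
write $R(\overline{s})$ for the number of distinct rearrangements.

\subsection{Trees, contexts, and pieces}

Fix an alphabet $\Sigma$ of size $\sigma \ge 1$ and a symbol $x \notin \Sigma$. In a
\emph{binary tree}, each node has a label from $\Sigma$ and has either no children or
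two, called child $0$ and child $1$. We write trees as terms, such as $a(b,a(a,b))$.
Let $\T_n$ be the set of binary trees with $n$ leaves; each of them has $2n-2$ edges.
The node set of $t$ is $V(t)$, and $\lambda(v) \in \Sigma \times \{0,2\}$ is the pair of
the label and the number of children of $v \in V(t)$. A \emph{context} $c$ is defined
like a binary tree, except that exactly one leaf carries the label $x$. Substituting $s$
for this leaf gives $c[s]$.

To \emph{cut} an edge of $t$ means to detach the subtree below the edge and to leave an
$x$-labeled leaf in its place. Cutting $m$ distinct edges yields $m+1$ \emph{pieces}.
A piece may contain any number of $x$'s; for instance, cutting both edges of $a(b,b)$
yields $a(x,x)$, $b$ and $b$. Every node of $t$ lies in exactly one piece and keeps its
value $\lambda(v)$ there. Every edge of $t$ also lies in exactly one piece, and it leads
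to an $x$ if and only if it was cut. Two pieces are equal if they are equal as terms.

\subsection{Histories and higher-order entropy}

For $k \ge 0$ let $\cL_k = (\Sigma\{0,1\})^k$, so that $|\cL_k| = (2\sigma)^k$, and let
$\ell_k(w)$ be the suffix of length $2k$ of a word $w$. Fix a symbol $\Box \in \Sigma$.
The \emph{$k$-history} $h_k(v) \in \cL_k$ of a node $v$ is defined top-down. The root
has $k$-history $(\Box 0)^k$, and
\begin{equation} \label{eq-history}
h_k(v') = \ell_k(h_k(v)\, a\, i)
\quad \text{if $v$ has label $a$ and $v'$ is child $i$ of $v$.}
\end{equation}
Given a tree $t$ and $z \in \cL_k$, let $P_z(a,d)$ be the fraction of nodes with
$\lambda(v) = (a,d)$ among the nodes $v \in V(t)$ with $h_k(v) = z$. If there is no node
with $k$-history $z$, let $P_z$ be any probability distribution on
$\Sigma \times \{0,2\}$. The \emph{$k^{th}$-order empirical entropy} $H_k(t)$ of
\cite{HLS} is the sum of the Shannon entropies of the $P_z$, each counted once for every
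node with $k$-history $z$. Written node by node, this is
\begin{equation} \label{eq-entropy}
H_k(t) = - \sum_{v \in V(t)} \log P_{h_k(v)}(\lambda(v)) .
\end{equation}

\section{Tree straight-line programs and compression of binary trees} \label{sec-TSLP}

This section recalls the grammars and the code of \cite{HLS}. Since \eqref{eq-main}
makes no sense for $n = 1$, we only consider trees with at least two leaves.

\subsection{Tree straight-line programs in normal form}

A \emph{normal form TSLP} $\G$ of \emph{size} $|\G| = m$ has a set
$V = \{A_0,\ldots,A_{m-1}\}$ of nonterminals, partitioned into $V_0$ and $V_1$, with
$A_0 \in V_0$. In a term, a node with a label from $V_d$ has $d$ children. Each
$A \in V$ has one rule $A \to r(A)$, where
\begin{itemize}
\item $r(A)$ has the form $A_i(\alpha)$ if $A \in V_0$, and
\item $r(A)$ has one of the forms $A_i(A_j(x))$, $a(\alpha,x)$, $a(x,\alpha)$ if
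$A \in V_1$.
\end{itemize}
Here $A_i, A_j \in V_1$, $a \in \Sigma$ and $\alpha \in V_0 \cup \Sigma$. The relation
``$A'$ occurs in $r(A)$'' must be acyclic. Hence terms can be evaluated by
$\val(a) = a$, $\val(x) = x$, $\val(a(s,s')) = a(\val(s),\val(s'))$,
$\val(A) = \val(r(A))$ and $\val(A(s)) = \val(A)[\val(s)]$. The value of a nonterminal
from $V_0$ is a tree, that of a nonterminal from $V_1$ is a context, and $\G$
\emph{derives} the tree $\val(A_0)$.

Let $\rho(A)$ be the word formed by the two symbols from $\Sigma \cup V$ in $r(A)$, read
from left to right, and let $\rho_\G = \rho(A_0) \cdots \rho(A_{m-1})$. The normal form
has two further requirements:
\begin{itemize}
\item[(N1)] $\rho_\G = A_1 u_1 A_2 u_2 \cdots A_{m-1} u_{m-1}$ for words
$u_i \in (\Sigma \cup \{A_1,\ldots,A_i\})^*$.
\item[(N2)] Distinct nonterminals have distinct values.
\end{itemize}
Put $\omega_\G = u_1 u_2 \cdots u_{m-1}$. This word has length $2m-(m-1) = m+1$.

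\begin{example} \label{ex-TSLP}
The rules
\begin{gather*}
A_0 \to A_1(A_2), \quad A_1 \to a(x,A_2), \quad A_2 \to A_3(b), \\
A_3 \to A_4(A_4(x)), \quad A_4 \to b(a,x)
\end{gather*}
form a normal form TSLP that derives $a(s,s)$, where $s = \val(A_2) = b(a,b(a,b))$.
Here $\rho_\G = A_1A_2aA_2A_3bA_4A_4ba$ and $\omega_\G = aA_2bA_4ba$.
\end{example}

\subsection{Binary coding of TSLPs in normal form}

Fix an order $a_1,\ldots,a_\sigma$ of $\Sigma$. The code word
$B(\G) = w_0w_1w_2w_3w_4$ has the following parts:
\begin{itemize}
\item $w_0 = 0^{m-1}1$ gives the size ($m$ bits).
\item $w_1$ tells for each rule which of the four forms it has ($2m$ bits).
\item $w_2 = 10^{|u_1|} \cdots 10^{|u_{m-1}|}$ ($2m$ bits).
\item $w_3$ lists, for each of the symbols $A_1,\ldots,A_{m-1},a_1,\ldots,a_\sigma$,
the word $0^j1$, where $j$ is its number of occurrences in $\omega_\G$
($2m+\sigma$ bits).
\item $w_4$ is the lexicographic rank of $\omega_\G$ among its rearrangements, written
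with $\lceil \log R(\omega_\G) \rceil$ bits.
\end{itemize}
Adding up the lengths gives
\begin{equation} \label{eq-length}
|B(\G)| \le \log R(\omega_\G) + 7m + \sigma + 1 .
\end{equation}

\section{Entropy bounds for binary encoded TSLPs} \label{sec-bounds}

It remains to bound $R(\omega_\G)$. The first lemma removes the grammar from this
problem.

\begin{lemma} \label{lemma-cut}
Let $\G$ be a normal form TSLP of size $m$ that derives $t$. Then $t$ can be cut along
$m$ edges into pieces $s_0,\ldots,s_m$ with $R(\omega_\G) \le R(s_0,\ldots,s_m)$.
\end{lemma}

\begin{proof}
By acyclicity we can order the nonterminals such that each $A$ precedes those that occur
in $r(A)$. Start with the term $A_0$, go through the nonterminals in this order, and
apply the rule of each one to exactly one of its occurrences. An occurrence is always
available: $A_0$ is there from the start, and by (N1) every other nonterminal has been
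introduced by an earlier step. The step for $A$ preserves the value of the term and
replaces one label $A$ by the two letters of $\rho(A)$. So we end with a term $t'$ such
that $\val(t') = t$ and the labels of $t'$, counted with multiplicity, are the letters
of $\omega_\G$. In particular, $t'$ has $m+1$ nodes and $m$ edges.

Assign a block to each node of $t'$: the block $a$ to a leaf with label $a \in \Sigma$,
the block $a(x,x)$ to an inner node with label $a \in \Sigma$, and the block $\val(A)$
to a node with label $A \in V$. By induction, $\val(A)$ has at least two
$\Sigma$-labeled nodes, since each letter of $\rho(A)$ contributes at least one. The
tree $t = \val(t')$ consists of these blocks, joined along the edges of $t'$. Cutting
these $m$ edges therefore yields the blocks as pieces $s_0,\ldots,s_m$.

A block determines the label it came from. If it has only one $\Sigma$-labeled node, it
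shows this label. Otherwise it equals $\val(A)$ for some $A$, which is unique by (N2).
Replacing blocks by labels thus maps the rearrangements of $(s_0,\ldots,s_m)$ onto the
rearrangements of $\omega_\G$.
\end{proof}

\begin{example}
For the TSLP from Example~\ref{ex-TSLP}, the five steps are
\begin{align*}
A_0 &\to A_1(A_2) \to a(A_2,A_2) \to a(A_3(b),A_2) \\
&\to a(A_4(A_4(b)),A_2) \to a(b(a,A_4(b)),A_2) = t' .
\end{align*}
The six pieces are $a(x,x)$, $b(x,x)$, $a$, $b(a,x)$, $b$ and $b(a,b(a,b))$.
\end{example}

The second lemma holds for every way of cutting a tree.

\begin{lemma} \label{lemma-count}
Let $t \in \T_n$ be cut along $m$ edges into pieces $s_0,\ldots,s_m$. For all $k \ge 0$
and $0 < p \le 1/2$ we have
$$
\log R(s_0,\ldots,s_m) \le H_k(t) + k(m+1)\log(2\sigma) + m \log(1/p) + 4pn .
$$
\end{lemma}

\begin{proof}
For $z \in \cL_k$, the randomized procedure $\grow(z)$ draws a pair $(a,d)$ according to
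$P_z$ and creates a node with label $a$. If $d = 0$, this node is a leaf. If $d = 2$,
then for each $i \in \{0,1\}$ the procedure tosses a coin. With probability $p$, child
$i$ becomes an $x$-labeled leaf. With probability $1-p$, the subtree at child $i$ is
produced by the recursive call $\grow(\ell_k(zai))$. All random choices are independent.

Our experiment is to choose $z \in \cL_k$ uniformly at random and to call $\grow(z)$.
Let $q(s)$ be the probability that it terminates with result $s$. (We do not need that
it always terminates.)

Suppose that $s_j$ contains the nodes $U_j \subseteq V(t)$, has $c_j$ edges that lead to
an $x$, and has $e_j$ other edges. With probability $(2\sigma)^{-k}$, the chosen $z$ is
the $k$-history that the root of $s_j$ has in $t$. In that case, as long as the random
choices agree with $s_j$, the call that creates $v \in U_j$ has the argument $h_k(v)$
by \eqref{eq-history}. Hence
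$$
q(s_j) \ge (2\sigma)^{-k}\, p^{c_j} (1-p)^{e_j} \prod_{v \in U_j} P_{h_k(v)}(\lambda(v)) .
$$
The sets $U_j$ partition $V(t)$, and we have $\sum_j c_j = m$ and $\sum_j e_j \le 2n$.
Multiplying over $j$ and using \eqref{eq-entropy}, we obtain
$$
Q := \prod_{j=0}^m q(s_j) \ge (2\sigma)^{-k(m+1)}\, p^m\, (1-p)^{2n}\, 2^{-H_k(t)} .
$$

Now run the experiment $m+1$ times independently. Each rearrangement of
$(s_0,\ldots,s_m)$ appears as the sequence of results with probability $Q$, and distinct
rearrangements are disjoint events. Therefore $R(s_0,\ldots,s_m) \le 1/Q$. The lemma
follows by taking logarithms, because $1-p \ge 4^{-p}$ on $[0,1/2]$: the right-hand side
is convex, and equality holds at both ends.
\end{proof}

Inequality \eqref{eq-length} and the two lemmas, with $p = 1/L$, give the following
bound. It makes no assumption on the size of the grammar or of the alphabet.

\begin{theorem} \label{thm-explicit}
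Let $\G$ be a normal form TSLP of size $m$ that derives $t \in \T_n$. For all $k \ge 0$
and all real $L \ge 2$ we have
$$
|B(\G)| \le H_k(t) + k(m+1)\log(2\sigma) + m \log L + \frac{4n}{L} + 7m + \sigma + 1 .
$$
\end{theorem}

We can now derive \eqref{eq-main}. As usual inside an $\cO$-term, the outer logarithm in
$\log\log_{\hat\sigma} n$ is understood to be at least $1$.\footnote{This matters only
for $\hat\sigma > \sqrt{n}$, and there some such convention is unavoidable. For
$\sigma = n$ and $k = 0$, the literal bound would be $H_0(t) + \sigma$. But the tree
$t = a(a,a(a,\ldots)) \in \T_n$ has $H_0(t) < 2n$, and it has a normal form TSLP of size
$n = n/\log_{\hat\sigma} n$, whose code has at least $7n+\sigma$ bits.}

\begin{theorem}[{\cite[Theorem~3]{HLS}}] \label{thm-main}
Let $t \in \T_n$ with $n \ge 2$, and let $\G_t$ be a normal form TSLP for $t$ with
$|\G_t| \le \gamma n/\log_{\hat\sigma} n$. Then for every $k \ge 0$,
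$$
|B(\G_t)| \le H_k(t)
+ \cO\bigg(\frac{k n \log\hat\sigma}{\log_{\hat\sigma} n}\bigg)
+ \cO\bigg(\frac{n \log\log_{\hat\sigma} n}{\log_{\hat\sigma} n}\bigg) + \sigma ,
$$
where the hidden constants depend only on $\gamma$.
\end{theorem}

\begin{proof}
Let $m = |\G_t|$ and apply Theorem~\ref{thm-explicit} with
$L = \max\{2,\log_{\hat\sigma} n\}$. Since $m \ge 1$ and $\log L \ge 1$, we have
\begin{align*}
k(m+1)\log(2\sigma) &\le 4km\log\hat\sigma
\le 4\gamma \cdot \frac{kn\log\hat\sigma}{\log_{\hat\sigma} n}, \\
m \log L + \frac{4n}{L} + 7m + 1 &\le 9m \log L + \frac{4n}{L}
\le (9\gamma+4) \cdot \frac{n \log L}{\log_{\hat\sigma} n} . \qedhere
\end{align*}
\end{proof}

\section{Extension to unranked trees}

The bound of \cite{HLS} for unranked ordered trees follows in the same way as there. The
first-child next-sibling encoding turns a sequence of such trees into a binary tree. It
maps the empty sequence to $\Box$ and satisfies
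$\fcns(a(f)g) = a(\fcns(f),\fcns(g))$ for sequences $f$ and $g$. For an unranked tree
$t$ one defines $H_k(t) = H_k(\fcns(t))$.

\begin{theorem}[{\cite[Theorem~4]{HLS}}]
Let $t$ be an unranked tree with $n \ge 2$ nodes, and let $\G_t$ be a normal form TSLP
for $\fcns(t)$ of size $\cO(n/\log_{\hat\sigma} n)$. Then \eqref{eq-main} holds for every
$k \ge 0$.
\end{theorem}

\begin{proof}
The binary tree $\fcns(t)$ has $n+1$ leaves. Apply Theorem~\ref{thm-main} to it, and
note that $n+1 \le 2n$ and
$\log_{\hat\sigma} n \le \log_{\hat\sigma}(n+1) \le 2\log_{\hat\sigma} n$.
\end{proof}

\end{document}
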